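\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VM}{\mathcal{V}_{\mathbf{M}}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

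\begin{document}

\title[Strict separation for multi-component conserved Allen-Cahn equations]
{A short proof of the strict separation property for multi-component
conserved Allen-Cahn equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conserved Allen-Cahn system for a mixture of $N$ species with a
singular mixing entropy, in dimensions two and three. M.~Grasselli and
A.~Poiatti proved that its finite energy solutions become strong and strictly
separated from the pure phases instantaneously. Their argument is an induction
over partial sums of the concentrations, with a De Giorgi iteration at each
stage. We replace both by a single differential inequality, which compares all
the concentrations with one piecewise linear function of time. The proof needs
no condition on the rate at which the derivative of the entropy blows up, so one
hypothesis of the original theorem is removed. The same inequality also yields
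the existence of solutions.
\end{abstract}

\maketitle

\section{Introduction}

In diffuse interface models of phase separation, a binary mixture in a bounded
domain $\Omega\subset\R^d$, $d=2,3$, is described by the concentration
$\varphi\in[0,1]$ of one of its species. Entropy favors mixing and the
interaction between molecules opposes it. The Flory-Huggins potential
\[
W(\varphi)=\Theta\big(\varphi\ln\varphi+(1-\varphi)\ln(1-\varphi)\big)
+\Theta_0\,\varphi(1-\varphi),\qquad \Theta,\Theta_0>0,
\]
accounts for both effects. J.~Rubinstein and P.~Sternberg \cite{RS} introduced
the mass-preserving evolution
\[
\partial_t\varphi+\mu-\overline{\mu}=0,\qquad
\mu=-\gamma\Delta\varphi+W'(\varphi),
\]
where $\gamma>0$ and the bar denotes the average over $\Omega$. It is known as
the conserved Allen-Cahn equation. Since $W'$ is unbounded near $0$ and $1$, a
basic question is whether $\varphi$ keeps a positive distance from these values.
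This is the strict separation property. It was obtained for positive times in
dimension two in \cite{GGW}, and for separated initial data in dimension three
in \cite{GGP}. For recent results on the coupling with the Navier-Stokes system,
where De Giorgi iterations are used, see \cite{GHP}.

For $N\geq2$ species the unknown is a vector $\uu=(u_1,\dots,u_N)$ with
$u_i\geq0$ and $\sum_iu_i=1$. Its free energy is
\[
\EE(\uu)=\frac\gamma2\int_\Omega|\nabla\uu|^2dx+\int_\Omega\Psi(\uu)\,dx,
\qquad
\Psi(\uu)=\sum_{i=1}^N\psi(u_i)-\frac12\,\uu\cdot\bA\uu,
\]
where $\bA$ is a symmetric matrix and the model entropy is
$\psi(s)=\theta s\ln s$, $\theta>0$. Set $\phi=\psi'$ and
$\bphi(\uu)=(\phi(u_1),\dots,\phi(u_N))$, and let
$(\bP\vv)_i=v_i-\frac1N\sum_jv_j$. Given a mobility matrix $\al$, the problem
reads
\begin{equation}\label{syst}
\begin{cases}
\partial_t\uu+\al(\ww-\overline{\ww})=\mathbf 0 &\text{in }\Omega\times(0,T),\\
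\ww=-\gamma\Delta\uu+\bP(\bphi(\uu)-\bA\uu) &\text{in }\Omega\times(0,T),\\
\partial_{\mathbf n}\uu=\mathbf 0 &\text{on }\partial\Omega\times(0,T),\\
\uu(0)=\uu_0 &\text{in }\Omega.
\end{cases}
\end{equation}

The main result of M.~Grasselli and A.~Poiatti \cite[Thm.~3.10]{GP} is that
finite energy solutions to \eqref{syst} are strong and strictly separated on
$[\tau,\infty)$ for every $\tau>0$. The difficulty comes from $\bP$: the
equation for $u_i$ contains all the singular terms $\phi(u_j)$, and those with
$j\neq i$ push $u_i$ towards zero. The proof in \cite{GP}, which is the only one
we know for $N\geq3$, first bounds from below all sums of $N-1$ concentrations,
then all sums of $N-2$, and so on. Each stage is a De Giorgi iteration, started
from higher order estimates which are derived through a Galerkin scheme and a
Yosida approximation. Passing from one stage to the next requires the assumption
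\begin{equation}\tag{\textbf{E2}}\label{E2}
\lim_{s\to0^+}\big(\phi(s-2s^2)-\phi(2s^2)\big)=+\infty .
\end{equation}

Here we treat all the components at once. We test the $i$-th equation with
$v_i=(k(t)-u_i)^+$ and add. The singular terms combine into
\[
\bP\bphi(\uu)\cdot\vv=\frac1N\sum_{i<j}\big(\phi(u_i)-\phi(u_j)\big)(v_i-v_j),
\]
and every summand has the good sign. At each point the largest concentration is
at least $1/N$. The pairs that contain it give a restoring force which tends to
infinity as the level $k$ tends to zero. We can therefore raise $k$ linearly
from $0$ to a small $\delta>0$, and no concentration crosses it. All that is
needed beforehand is a bound on $\overline{\ww}$. The $\bH^2$-regularity then
follows from the separation, rather than preceding it. The argument applies
directly to finite energy solutions and does not use \eqref{E2}.

Several ingredients are known. Barriers depending only on time are classical for
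scalar equations with singular potentials (see \cite{MZ,GPS}), and truncations
of partial sums are the test functions of \cite{GP}. The identity above is the
one behind Chebyshev's sum inequality. With $\bphi(\uu)$ in place of $\vv$, and
together with $\max_iu_i\geq1/N$, it is used in \cite{GGPS,GP} to bound
$\bphi(\uu)$ in $\bL^2$. Our estimate of $\overline{\ww}$ is a variant of
H.~Garcke's convexity argument \cite{Ga}, which is also used in \cite{GP}. The
continuous dependence estimate is that of \cite{GP}, and applying it to time
translates is a standard device for gradient flows (see \cite[Ch.~III]{Br}). Our
contribution is the comparison principle for the system, Lemma~\ref{barrier},
and the reduction of the theorem to it. All the estimates we need are proved
below.

Section~\ref{setting} fixes the assumptions and the notion of solution, and
Section~\ref{results} contains the statements. The main theorem is proved in
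Section~\ref{proofmain}. So that nothing has to be quoted from \cite{GP}, we
show in Section~\ref{proofex} that the same lemmas give existence and
uniqueness.

\section{The mathematical framework}\label{setting}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded domain of class $C^2$. Spaces of
$\R^N$-valued functions on $\Omega$ are written in boldface, and $(\cdot,\cdot)$
and $\|\cdot\|$ are the inner product and the norm of $L^2$. An inequality
between a vector and a number is meant componentwise. We set
$\bH^2_{\mathbf n}=\{\vv\in\bH^2:\partial_{\mathbf n}\vv=\mathbf 0
\text{ on }\partial\Omega\}$. This is the domain of the Neumann Laplacian, it
embeds in $\mathbf C(\overline\Omega)$, and
\begin{equation}\label{ell}
\|\vv\|_{\bH^2}\leq C(\|\Delta\vv\|+\|\vv\|),\qquad
\|\nabla\vv\|^2\leq\|\Delta\vv\|\,\|\vv\|,
\qquad\forall\,\vv\in\bH^2_{\mathbf n}.
\end{equation}
The Gibbs simplex and its tangent space are
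\[
\bG=\Big\{\cc\in\R^N:\ \cc\geq0,\ \sum_ic_i=1\Big\},\qquad
T\Sigma=\Big\{\cc\in\R^N:\ \sum_ic_i=0\Big\},
\]
so that $\bP$ is the orthogonal projection onto $T\Sigma$. We fix $\lambda>0$
such that $\cc\cdot\bA\cc\leq\lambda|\cc|^2$ on $\R^N$. Keeping the labels of
\cite{GP}, we assume:
\begin{itemize}
\item[(\textbf{M1})] $\al=\kappa\bP$ for some $\kappa>0$;
\item[(\textbf{E0})] $\psi\in C[0,1]\cap C^2(0,1]$ and $\psi''\geq0$;
\item[(\textbf{E1})] $\phi(s)=\psi'(s)\to-\infty$ as $s\to0^+$.
\end{itemize}
By (\textbf{E0})-(\textbf{E1}), the function
\begin{equation}\label{Lambda}
\Lambda(\delta):=\frac{\phi(1/N)-\phi(\delta)}{N},\qquad 0<\delta\leq\frac1N,
\end{equation}
is nonnegative and tends to $+\infty$ as $\delta\to0^+$.

\begin{remark}
In \cite{GP}, (\textbf{M1}) is stated by giving $\al$ the diagonal entries $a>0$
and the off-diagonal entries $-a/(N-1)$. This is the matrix $\kappa\bP$ with
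$\kappa=Na/(N-1)$. It is positive definite on $T\Sigma$, which is assumption
(\textbf{M0}) there. Our (\textbf{E0}) is weaker than the one in \cite{GP},
where $\psi''$ has a positive lower bound.
\end{remark}

We fix the mean composition $\bM\in\bG$, with $\bM\geq\delta_0$ for some
$\delta_0>0$, and put
\[
\VM=\{\vv\in\bH^1:\ \vv\in\bG\text{ a.e. in }\Omega,\ \overline{\vv}=\bM\}.
\]
A \emph{solution on $[0,T]$} is a pair $(\uu,\ww)$ such that $\uu(t)\in\VM$ for
almost all $t$, $\uu>0$ almost everywhere,
\begin{equation}\label{class}
\uu\in H^1(0,T;\bL^2)\cap L^\infty(0,T;\bH^1)\cap L^2(0,T;\bH^2_{\mathbf n}),
\qquad \ww,\ \bphi(\uu)\in L^2(0,T;\bL^2),
\end{equation}
and the first two equations of \eqref{syst} hold almost everywhere. We always
take the representative $\uu\in C([0,T];\bL^2)$, for which $\uu(t)\in\VM$ for
all $t$. As in \cite{GP}, a \emph{finite energy solution} with datum
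$\uu_0\in\VM$ is a solution on every $[0,T]$ such that $\uu(0)=\uu_0$ and
\begin{equation}\label{enineq}
\EE(\uu(t))+\int_0^t\big(\al(\ww-\overline{\ww}),\ww-\overline{\ww}\big)\,ds
\leq\EE(\uu_0),\qquad\forall\,t\geq0.
\end{equation}
By the \emph{structural data} we mean $\Omega$, $N$, $\gamma$, $\kappa$, $\psi$,
$\bA$ and $\delta_0$.

\section{Main results}\label{results}

\subsection{Well-posedness}
The first statement corresponds to \cite[Thm.~3.1, point (1)]{GP}.

\begin{theorem}\label{exist}
Assume \textup{(\textbf{M1})} and \textup{(\textbf{E0})-(\textbf{E1})}. For every
$\uu_0\in\VM$, problem \eqref{syst} has exactly one finite energy solution.
\end{theorem}

\subsection{Instantaneous regularization and strict separation}
The main theorem is the following. Its proof does not use Theorem~\ref{exist}.

\begin{theorem}\label{main}
Assume \textup{(\textbf{M1})} and \textup{(\textbf{E0})-(\textbf{E1})}. Let
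$(\uu,\ww)$ be a finite energy solution with datum $\uu_0\in\VM$, and let
$\tau>0$. Then there are $\delta\in(0,\frac1N]$ and $C>0$ such that
\begin{equation}\label{sep}
\delta\leq\uu(x,t)\leq1-(N-1)\delta,\qquad
\forall\,(x,t)\in\overline\Omega\times[\tau,\infty),
\end{equation}
and
\begin{equation}\label{reg}
\begin{split}
&\|\uu\|_{L^\infty(\tau,\infty;\bH^2)}
+\sup_{t\geq\tau}\|\partial_t\uu\|_{L^2(t,t+1;\bH^1)}\\
&\qquad+\|\ww\|_{L^\infty(\tau,\infty;\bL^2)}
+\|\bphi(\uu)\|_{L^\infty(\tau,\infty;\bL^\infty)}\leq C.
\end{split}
\end{equation}
Furthermore, $\uu\in C([\tau,\infty);\bH^1)$, the energy is locally absolutely
continuous on $[\tau,\infty)$, and
\begin{equation}\label{enid}
\ddt\EE(\uu)+\big(\al(\ww-\overline{\ww}),\ww-\overline{\ww}\big)=0,
\qquad\text{for a.a. }t\geq\tau.
\end{equation}
The constants $\delta$ and $C$ depend only on $\tau$, the structural data, and
an upper bound for $\EE(\uu_0)$.
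\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Thm.~3.10]{GP}, where \eqref{E2} is needed as
soon as $N\geq3$. The class of entropies is strictly larger. For instance,
$\phi(s)=-\ln(1-\ln s)$ is integrable on $(0,1)$ and satisfies $\phi'\geq1$ and
(\textbf{E1}), while the limit in \eqref{E2} equals $\ln2$
(cf.~\cite[Rem.~2.2]{GP}).
\end{remark}

\begin{remark}
The dependence on $\EE(\uu_0)$ can also be removed; see Remark~\ref{universal}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proofmain}

For any solution, $\sum_iu_i=1$ implies that $\Delta\uu$, and hence $\ww$, takes
values in $T\Sigma$. Thus (\textbf{M1}) gives
$\partial_t\uu=-\kappa(\ww-\overline{\ww})$, that is,
\begin{equation}\label{eq}
\kappa^{-1}\partial_t\uu-\gamma\Delta\uu+\bP\bphi(\uu)=\ff,
\qquad\text{where }\ \ff:=\bP\bA\uu+\overline{\ww}.
\end{equation}
We test this equation in three ways. Note that $\bP$ can be dropped whenever the
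test function takes values in $T\Sigma$. The first lemma is the key one.

\begin{lemma}[Comparison]\label{barrier}
Let $(\uu,\ww)$ be a solution on $[0,T]$ and let $s\in[0,T)$. Suppose that
$|\ff|\leq F$ almost everywhere in $\Omega\times(s,T)$, for some constant $F$.
Let $0<\delta\leq\frac1N$ and let $k:[s,T]\to[0,\delta]$ be a Lipschitz function
with
\begin{equation}\label{sub}
\kappa^{-1}k'+F\leq\Lambda(\delta)\qquad\text{a.e. in }(s,T).
\end{equation}
If $\uu(s)\geq k(s)$ almost everywhere in $\Omega$, then $\uu(t)\geq k(t)$ almost
everywhere in $\Omega$ for every $t\in[s,T]$.
\end{lemma}

\begin{proof}
Set $v_i=(k-u_i)^+$. Fix a point $(x,t)$ at which $\uu\in\bG$ and $\uu>0$.
Expanding the products, we see that
\[
N\,\bP\bphi(\uu)\cdot\vv
=N\sum_i\phi(u_i)v_i-\sum_{i,j}\phi(u_j)v_i
=\sum_{i<j}\big(\phi(u_i)-\phi(u_j)\big)(v_i-v_j).
\]
Every term of the last sum is nonpositive, because $\phi$ is nondecreasing and
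$r\mapsto(k-r)^+$ is nonincreasing. Let $u_l$ be a largest component at this
point. Then $u_l\geq\frac1N\geq k$, so $v_l=0$. We keep only the pairs which
contain $l$. Since $u_i<\delta$ whenever $v_i>0$, we get
\begin{equation}\label{key}
\bP\bphi(\uu)\cdot\vv
\leq\frac1N\sum_{i\neq l}\big(\phi(u_i)-\phi(u_l)\big)v_i
\leq-\Lambda(\delta)\sum_iv_i .
\end{equation}

Now test \eqref{eq} with $\vv$. By \eqref{class} and the chain rule for the
positive part, $\|v_i\|^2$ is absolutely continuous,
$\frac12\ddt\|v_i\|^2=(k'-\partial_tu_i,v_i)$, and
$(\Delta u_i,v_i)=\|\nabla v_i\|^2$. Therefore, by \eqref{key} and \eqref{sub},
\begin{align*}
\frac1{2\kappa}\ddt\|\vv\|^2+\gamma\|\nabla\vv\|^2
&=\sum_i(\kappa^{-1}k'-f_i,v_i)+(\bP\bphi(\uu),\vv)\\
&\leq\big(\kappa^{-1}k'+F-\Lambda(\delta)\big)\sum_i\int_\Omega v_i\,dx\leq0 .
\end{align*}
As $\vv(s)=\mathbf 0$, we conclude that $\vv(t)=\mathbf 0$ for all $t\in[s,T]$.
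\end{proof}

The other two lemmas serve to bound $\ff$.

\begin{lemma}[Control of the mean chemical potential]\label{mean}
There is $C_0>0$, depending only on the structural data, such that every
solution satisfies
\[
|\overline{\ww}(t)|+\|\ff(t)\|_{\bL^\infty}
\leq C_0\big(1+\|\partial_t\uu(t)\|\big),\qquad\text{for a.a. }t.
\]
\end{lemma}

\begin{proof}
Fix a time at which \eqref{eq} holds, and test \eqref{eq} with $\cc-\uu$, where
$\cc\in\bG$ is a constant vector. By convexity,
$\phi(u_i)(c_i-u_i)\leq\psi(c_i)-\psi(u_i)\leq2\max_{[0,1]}|\psi|$. Since
$|\uu|,|\cc|\leq1$, we find
\begin{equation}\label{test}
\begin{split}
\gamma\|\nabla\uu\|^2+|\Omega|\,\overline{\ww}\cdot(\cc-\bM)
&=\big(\kappa^{-1}\partial_t\uu+\bphi(\uu)-\bA\uu,\cc-\uu\big)\\
&\leq\kappa^{-1}(\partial_t\uu,\cc-\uu)+C_1,
\end{split}
\end{equation}
with $C_1$ depending only on the structural data. Let $\overline w_j$ be a
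largest component of $\overline{\ww}$, and take for $\cc$ the $j$-th vertex of
$\bG$. Using $\sum_iM_i=1$ and then $\sum_i\overline w_i=0$, we have
\[
\overline{\ww}\cdot(\cc-\bM)=\sum_iM_i(\overline w_j-\overline w_i)
\geq\delta_0\big(\max_i\overline w_i-\min_i\overline w_i\big)
\geq\delta_0\max_i|\overline w_i| .
\]
Together with \eqref{test}, this bounds $\overline{\ww}$, and hence
$\ff=\bP\bA\uu+\overline{\ww}$.
\end{proof}

\begin{lemma}[Continuous dependence]\label{contr}
Let $(\uu^1,\ww^1)$ and $(\uu^2,\ww^2)$ be solutions on $[0,T]$, and set
$\zz=\uu^1-\uu^2$. Then
\begin{equation}\label{cd}
\|\zz(t)\|^2+2\kappa\gamma\int_s^t\|\nabla\zz\|^2\,dr
\leq e^{2\kappa\lambda(t-s)}\|\zz(s)\|^2,\qquad0\leq s\leq t\leq T.
\end{equation}
\end{lemma}

\begin{proof}
Test the difference of the two equations \eqref{eq} with $\zz$. The term
$\overline{\ww}^1-\overline{\ww}^2$ disappears because
$\overline{\zz}=\mathbf 0$, and $(\bphi(\uu^1)-\bphi(\uu^2),\zz)\geq0$. Hence
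$\ddt\|\zz\|^2+2\kappa\gamma\|\nabla\zz\|^2\leq2\kappa\lambda\|\zz\|^2$, and we
apply Gronwall's Lemma.
\end{proof}

Let now $(\uu,\ww)$ and $\tau$ be as in Theorem~\ref{main}. The constants $C$
and $F$ below depend only on the quantities listed there.

\medskip\noindent
\textbf{Step 1. The time derivative.}
The integrand in \eqref{enineq} equals $\kappa^{-1}\|\partial_t\uu\|^2$, and
$\EE\geq|\Omega|\min_{\bG}\Psi$. Thus the difference quotients
$D_h\uu=(\uu(\cdot+h)-\uu)/h$, $h>0$, satisfy
\[
\int_0^\infty\|D_h\uu\|^2\,dr\leq\int_0^\infty\|\partial_t\uu\|^2\,dr\leq C .
\]
Given $t\geq\tau/2$, we can therefore pick $s\in(t-\tau/2,t)$ with
$\|D_h\uu(s)\|^2\leq2C/\tau$. A time translate of a solution is a solution, so
\eqref{cd} holds for $\zz=D_h\uu$. Using it on $[s,t]$ and on $[s,t+1]$, we
bound $\|D_h\uu(t)\|$ and $\|D_h\uu\|_{L^2(t,t+1;\bH^1)}$ uniformly in $h$ and
$t$. Letting $h\to0$, we obtain
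\begin{equation}\label{dt}
\|\partial_t\uu\|_{L^\infty(\tau/2,\infty;\bL^2)}
+\sup_{t\geq\tau/2}\|\partial_t\uu\|_{L^2(t,t+1;\bH^1)}\leq C .
\end{equation}

\medskip\noindent
\textbf{Step 2. Instantaneous strict separation.}
By \eqref{dt} and Lemma~\ref{mean}, there is $F$ such that
$|\overline{\ww}|+|\ff|\leq F$ almost everywhere in
$\Omega\times(\tau/2,\infty)$. Recalling \eqref{Lambda}, choose
$\delta\in(0,\frac1N]$ such that
\[
\Lambda(\delta)\geq F+\frac{2}{\kappa\tau},
\qquad\text{and set}\qquad
k(t)=\delta\min\Big\{\frac{2t}{\tau}-1,\,1\Big\},\quad t\geq\frac\tau2 .
\]
Then $k'\leq2/\tau$, so \eqref{sub} holds, and $k(\tau/2)=0\leq\uu(\tau/2)$.
Lemma~\ref{barrier}, with $s=\tau/2$ and $T$ arbitrary, gives
$\uu(t)\geq\delta$ almost everywhere in $\Omega$ for every $t\geq\tau$.

\medskip\noindent
\textbf{Step 3. Regularity and energy identity.}
For $t\geq\tau$ we now have $\phi(\delta)\leq\bphi(\uu)\leq\phi(1)$. By
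\eqref{dt}, the functions
\[
\ww=\overline{\ww}-\kappa^{-1}\partial_t\uu
\qquad\text{and}\qquad
\gamma\Delta\uu=\kappa^{-1}\partial_t\uu+\bP\bphi(\uu)-\ff
\]
are bounded in $L^\infty(\tau,\infty;\bL^2)$. With \eqref{ell}, this proves
\eqref{reg}. Since $\uu$ is continuous with values in $\bL^2$, weak compactness
shows that $\uu(t)\in\bH^2_{\mathbf n}$ and $\|\uu(t)\|_{\bH^2}\leq C$ for
\emph{every} $t\geq\tau$. The second inequality in \eqref{ell} then gives
$\uu\in C([\tau,\infty);\bH^1)$. Also, $\uu(t)$ is continuous on
$\overline\Omega$, so the lower bound in \eqref{sep} holds everywhere. The upper
bound follows from $\sum_iu_i=1$.

Finally, $\uu\in H^1(\tau,T;\bH^1)$ for all $T>\tau$, and $\Psi$ is of class
$C^2$ on $[\delta,1]^N$. Hence $\EE(\uu)$ is absolutely continuous on
$[\tau,T]$. As $\partial_t\uu$ takes values in $T\Sigma$ and has zero mean,
\begin{equation}\label{chain}
\ddt\EE(\uu)
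=\gamma(\nabla\uu,\nabla\partial_t\uu)+(\bphi(\uu)-\bA\uu,\partial_t\uu)
=(\ww-\overline{\ww},\partial_t\uu),
\end{equation}
which is \eqref{enid}. This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}\label{universal}
One can take $\delta$ and $C$ independent of $\uu_0\in\VM$. Indeed, \eqref{test}
with $\cc=\bM$ reads
\[
\frac1{2\kappa}\ddt\|\uu-\bM\|^2+\gamma\|\nabla\uu\|^2\leq C_1 .
\]
Integrating over $(0,\tau/2)$ and using $|\uu_0-\bM|\leq2$, we find
$s\in(0,\tau/2)$ with $\EE(\uu(s))\leq C_2(1+1/\tau)$, where $C_2$ depends only
on the structural data. By \eqref{enid}, which holds for almost all positive
times, $(\uu,\ww)(s+\cdot)$ is a finite energy solution. We apply
Theorem~\ref{main} to it, with $\tau/2$ in place of $\tau$.
\end{remark}

\section{Proof of Theorem \ref{exist}}\label{proofex}

Uniqueness follows from Lemma~\ref{contr}. It is thus enough to construct, for
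each $T>0$, a solution on $[0,T]$ with datum $\uu_0$ which satisfies
\eqref{enineq} there. We use the following textbook fact (see
\cite[Sec.~4.3]{CH}). Let $B$ be a nonnegative self-adjoint operator on a
Hilbert space $H$, let $\mathcal G:H\to H$ be globally Lipschitz, and let
$z_0\in D(B)$. Then the problem $z'+Bz=\mathcal G(z)$, $z(0)=z_0$, has a
solution $z\in C^1([0,T];H)\cap C([0,T];D(B))$.

\medskip\noindent
\textbf{Step 1. Regular and separated data.}
Suppose that $\uu_0\in\VM\cap\bH^2_{\mathbf n}$ and $\uu_0\geq\rho>0$; note that
$\rho\leq\frac1N$. For $0<\varepsilon<\rho$ define the Lipschitz function
$\phi_\varepsilon(s)=\phi(\min\{1,\max\{\varepsilon,s\}\})$, $s\in\R$, and
consider
\[
\kappa^{-1}\partial_t\uu-\gamma\Delta\uu=\mathbf g-\overline{\mathbf g},
\qquad \mathbf g=\bP(\bA\uu-\bphi_\varepsilon(\uu)),\qquad\uu(0)=\uu_0 .
\]
We apply the quoted fact to $z=\uu-\bM$, taking for $H$ the space of
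$T\Sigma$-valued $\bL^2$ functions with zero mean and $B=-\kappa\gamma\Delta$
with domain $H\cap\bH^2_{\mathbf n}$. We get
$\uu\in C^1([0,T];\bL^2)\cap C([0,T];\bH^2_{\mathbf n})$ with $\sum_iu_i=1$ and
$\overline{\uu}=\bM$. In particular, $\uu$ is continuous on
$\overline\Omega\times[0,T]$.

Let $T_*\in(0,T]$ be the largest time such that $\uu\geq\varepsilon$ on
$\overline\Omega\times[0,T_*]$. There $\bphi_\varepsilon(\uu)=\bphi(\uu)$, so
$(\uu,\ww)$ is a solution on $[0,T_*]$, with $\ww$ defined by
\eqref{syst}$_2$. Lemma~\ref{contr}, applied to $D_h\uu$ with $s=0$, shows that
$\partial_t\uu\in L^2(0,T_*;\bH^1)$ and
\[
\|\partial_t\uu(t)\|\leq e^{\kappa\lambda T}\|\partial_t\uu(0)\|,
\qquad0\leq t<T_* .
\]
The right-hand side does not depend on $\varepsilon$, because
$\bphi_\varepsilon(\uu_0)=\bphi(\uu_0)$. By Lemma~\ref{mean}, $|\ff|\leq F$ in
$\Omega\times(0,T_*)$ with $F$ independent of $\varepsilon$. Choose
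$\delta\in(0,\rho]$ with $\Lambda(\delta)\geq F$, and only then fix
$\varepsilon=\delta/2$. Lemma~\ref{barrier} with $k\equiv\delta$ gives
$\uu\geq2\varepsilon$ up to time $T_*$, so $T_*=T$ by continuity. We have
obtained a strictly separated solution on $[0,T]$. The computation \eqref{chain}
applies to it and gives \eqref{enineq} with equality.

\medskip\noindent
\textbf{Step 2. General data.}
For $\uu_0\in\VM$ set $\uu_0^n=(1-\frac1n)e^{\Delta/n}\uu_0+\frac1n\bM$, where
$e^{t\Delta}$ is the Neumann heat semigroup. This semigroup preserves
nonnegativity, constants and means, so Step~1 applies to $\uu_0^n$ with
$\rho=\delta_0/n$. Moreover, $\uu_0^n\to\uu_0$ in $\bH^1$, and so
$\EE(\uu_0^n)\to\EE(\uu_0)$.

By Lemma~\ref{contr}, the corresponding solutions $\uu^n$ converge in
$C([0,T];\bL^2)$ to some $\uu$. By \eqref{enineq}, they are bounded in
$L^\infty(0,T;\bH^1)\cap H^1(0,T;\bL^2)$. Lemma~\ref{mean} and \eqref{eq} then
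bound $\ww^n$ and $-\gamma\Delta\uu^n+\bP\bphi(\uu^n)$ in $L^2(0,T;\bL^2)$. As
$\uu^n$ is strictly separated, we may integrate by parts:
\[
(-\Delta\uu^n,\bP\bphi(\uu^n))
=\sum_i\int_\Omega\psi''(u_i^n)|\nabla u_i^n|^2\,dx\geq0 .
\]
Hence $\Delta\uu^n$ and $\bP\bphi(\uu^n)$ are each bounded in $L^2(0,T;\bL^2)$.
So is $\bphi(\uu^n)$, since comparison with a largest component gives
\[
|\phi(u_i^n)|\leq2|\bP\bphi(\uu^n)|+\max_{[1/N,1]}|\phi| .
\]
Along a subsequence, $\uu^n\to\uu$ almost everywhere, and Fatou's Lemma and
(\textbf{E1}) show that $\uu>0$ almost everywhere. Thus
$\bphi(\uu^n)\to\bphi(\uu)$ almost everywhere and, being bounded, weakly in
$L^2(0,T;\bL^2)$. All the other terms in \eqref{syst} are linear and pass to the
weak limit. The limit is a solution on $[0,T]$ with datum $\uu_0$, and it
satisfies \eqref{enineq} by weak lower semicontinuity. \qed

\begin{thebibliography}{99}

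\bibitem{Br} H. Brezis, \textit{Op\'erateurs maximaux monotones et semi-groupes
de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CH} T. Cazenave, A. Haraux, \textit{An introduction to semilinear
evolution equations}, Oxford University Press, New York, 1998.

\bibitem{GGP} C.G. Gal, M. Grasselli, A. Poiatti,
\textit{Allen-Cahn-Navier-Stokes-Voigt systems with moving contact lines},
J. Math. Fluid Mech. \textbf{25} (2023), Paper No.~89.

\bibitem{GGPS} C.G. Gal, M. Grasselli, A. Poiatti, J.L. Shomberg,
\textit{Multi-component Cahn-Hilliard systems with singular potentials:
theoretical results}, Appl. Math. Optim. \textbf{88} (2023), Paper No.~73.

\bibitem{Ga} H. Garcke, \textit{On a Cahn-Hilliard model for phase separation
with elastic misfit}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22}
(2005), 165-185.

\bibitem{GGW} A. Giorgini, M. Grasselli, H. Wu, \textit{On the mass-conserving
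Allen-Cahn approximation for incompressible binary fluids}, J. Funct. Anal.
\textbf{283} (2022), 109631.

\bibitem{GHP} M. Grasselli, C. Hurm, A. Poiatti, \textit{Well-posedness and
longtime behavior of the conserved Navier-Stokes-Allen-Cahn equations with
unmatched viscosities and singular potential}, preprint arXiv:2605.30921 (2026).

\bibitem{GPS} M. Grasselli, H. Petzeltov\'a, G. Schimperna, \textit{Long time
behavior of solutions to the Caginalp system with singular potential},
Z. Anal. Anwend. \textbf{25} (2006), 51-72.

\bibitem{GP} M. Grasselli, A. Poiatti, \textit{Multi-component conserved
Allen-Cahn equations}, Interfaces Free Bound. \textbf{26} (2024), 489-541.
Statements are numbered here as in the arXiv version.

\bibitem{MZ} A. Miranville, S. Zelik, \textit{Robust exponential attractors for
Cahn-Hilliard type equations with singular potentials}, Math. Methods Appl. Sci.
\textbf{27} (2004), 545-582.

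\bibitem{RS} J. Rubinstein, P. Sternberg, \textit{Nonlocal reaction-diffusion
equations and nucleation}, IMA J. Appl. Math. \textbf{48} (1992), 249-264.

\end{thebibliography}

\end{document}
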